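\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lB}{\mathsf{B}}
\newcommand{\lr}{\mathsf{r}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title[Eaton lenses and continued fractions]
{Trapping of light rays in a periodic array of Eaton lenses via continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
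We give a short proof of the theorem of Fr\k{a}czek and Schmoll that, in almost every
periodic array of Eaton lenses, all vertical light rays are confined to parallel bands
of bounded width. The rays are coded by a circle rotation with a marked arc, and the
codes are renormalized by the Euclidean algorithm. An elementary $\ell^2$ estimate shows
that the resulting products of $2\times2$ integer matrices grow exponentially. No
translation surfaces or moduli spaces of such surfaces are used.
\end{abstract}
\maketitle

\section{Introduction}

An Eaton lens of radius $R$ is a disc whose refractive index at distance $r$ from the
center is $\sqrt{2R/r-1}$; outside the disc the index is $1$. Such a lens sends light
back. A vertical ray that enters it comes out, moving in the opposite direction, at the
mirror image of the entry point in the vertical diameter, see \cite{HH}. As in
\cite{FS}, a ray aimed at the center returns along itself, and a ray tangent to the disc
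is not deflected.

Let $\mathscr L=SL(2,\R)/SL(2,\Z)$ be the space of unimodular lattices in the plane, with
its Haar probability measure. A lattice $\Lambda$ is \emph{$R$-admissible} if the discs
of radius $R$ about its points are disjoint. Placing a lens on each of these discs gives
an array $L(\Lambda,R)$. The purpose of this note is to give a simple proof of the
following theorem of Fr\k{a}czek and Schmoll \cite{FS}.

\begin{theorem}\label{thm:main}
Fix $0<R<1/\sqrt{2\sqrt3}$. For almost every $R$-admissible $\Lambda\in\mathscr L$ one
can find a direction $\theta$ and a number $C>0$, depending only on $\Lambda$ and $R$,
such that each vertical light ray in $L(\Lambda,R)$ lies in a band of width $C$ parallel
to $\theta$.
\end{theorem}

Following \cite{FS}, replace each lens by its open horizontal diameter, called a
\emph{slit}, and denote the new array by $F(\Lambda,R)$. A vertical ray that hits a slit
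is turned through the angle $\pi$ about the center of that slit. This makes sense
whenever the slits are disjoint, hence for every $R$ and almost every $\Lambda$.

\begin{theorem}\label{thm:flat}
Fix $R>0$. For almost every $\Lambda\in\mathscr L$ one can find a direction $\theta$ and
a number $C>0$ such that each vertical light ray in $F(\Lambda,R)$ lies in a band of
width $C$ parallel to $\theta$.
\end{theorem}

For an admissible lattice the rays of the two arrays agree outside the discs. Thus
Theorem~\ref{thm:flat} implies Theorem~\ref{thm:main}, with $C+4R$ in place of $C$.

The proof in \cite{FS} unfolds $F(\Lambda,R)$ to a $\Z^2$-cover of a translation surface
of genus two. It rests on two substantial results about the Kontsevich--Zorich cocycle:
Bainbridge's computation of its Lyapunov exponents in genus two \cite{Ba}, and the
bounded deviation theorem that goes back to Zorich \cite{Zo}. Fr\k{a}czek, Shi and
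Ulcigrai \cite{FSU} later proved trapping for every admissible lattice and almost every
direction of light, by adding genericity theorems along curves to this method. Artigiani
\cite{Ar} constructed exceptional lattices whose vertical rays are not trapped.

The proof below uses no results of Teichm\"uller dynamics. From ergodic theory it needs
only Birkhoff's theorem, the ergodicity of the Gauss map, and Oseledets' theorem for
$2\times2$ matrices.

\medskip
\noindent\emph{Outline of strategy.}
A light ray is a straight vertical line folded at the slits that it crosses. These slits
are recorded by a rotation with steps $-p$ and $q$, together with a marked arc whose
complement has length $s$ (Section~\ref{sec:rot}). We look for a linear functional on
the plane that varies boundedly along the rays. It is described by its values $v=(a,b)$
on a basis of $\Lambda$, and its variation is a sum of terms $\pm a$, $\pm b$, with a
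change of sign at each visit to the marked arc (Section~\ref{sec:geom}).

The main observation is that, up to an error $O(|v|)$, these sums are reproduced by the
substitution
\[
(p,q,s)\mapsto(p-q,\,q,\,|s-q|),\qquad
(a,b)\mapsto\begin{cases}(a+b,\,b)&\text{if }s>q,\\(b-a,\,b-2a)&\text{if }s<q,\end{cases}
\]
where $q<p$ (Section~\ref{sec:ren}). So it suffices to find a vector $v$ that is
contracted exponentially along the algorithm. Oseledets' theorem provides one as soon as
the matrix products grow exponentially. They do, because for fixed $p,q$ the distribution
of the products spreads out by a definite factor whenever the digit $3$ occurs in the
continued fraction of $q/p$ (Section~\ref{sec:growth}). Section~\ref{sec:ex} tests the
algorithm on the example of \cite{FS}.

Several ideas are borrowed. Summing errors over all scales along a contracted vector is
Zorich's idea \cite{Zo}, on which \cite{FS} is also built. Sign changes over a rotation
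were studied through continued fractions by Veech \cite{Ve}. Related inductions appear
in \cite{FHZ}, and related matrices, acting on the homology of slit tori, in \cite{FU}.
Lemma~\ref{lem:basis} is the usual construction behind the three gap theorem. Our
renormalization map is a variant of the Ostrowski map, and the density in
Lemma~\ref{lem:density} is the one found by Ito for that map \cite{It,BL}. Deducing
growth of matrix products from the norm of an average of unitary operators goes back to
Kesten \cite{Ke} and Furstenberg \cite{Fu}; for Markov-dependent products see Virtser
\cite{Vir} and Goldsheid \cite{Go}. Inequalities like Lemma~\ref{lem:gap} are familiar
from the Margulis--Gabber--Galil expanders \cite{GG}. We prove the versions that we need.

\begin{remark}
The argument gives the positivity of the relevant Lyapunov exponent, which is all that
Theorem~\ref{thm:main} requires. It gives neither its value nor the theorem of
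\cite{FSU} for a fixed lattice and radius.
\end{remark}

\section{From lens lattices to circle rotations}\label{sec:rot}

\begin{notation}
We identify the plane of the lenses with $\C$. For $v=(a,b)\in\R^2$ we put
$|v|=\max(|a|,|b|)$. Matrices act on such pairs as on columns, and carry the
corresponding operator norm.
\end{notation}

\subsection{Rotations and their codes}
A triple $(p,q,s)$ of positive numbers is \emph{regular} if $p/q$ is irrational, $s<p+q$
and $s\notin\Z p+\Z q$. For such a triple let
\[
I=\Big(-\frac{p+q}2,\frac{p+q}2\Big),\qquad R=\frac{p+q-s}2,\qquad
E=\tfrac12(\Z p+\Z q+\Z s).
\]
We call $R$ the \emph{radius} of the triple, and a point $x\in I$ \emph{marked} if
$|x|<R$. An \emph{orbit} is a sequence $(x_k)_{k\in\Z}$ in $I\setminus E$ with
$x_{k+1}-x_k\in\{-p,q\}$; in other words, it is an orbit of the rotation by $q$ modulo
$p+q$. The countable set $E$ is removed so that orbits avoid the endpoints of all the
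intervals considered below.

The \emph{code} of an orbit is the two-sided word obtained as follows. For each $k$ in
turn, write $\lr$ if $x_k$ is marked, and then write $\lA$ if $x_{k+1}=x_k-p$, or $\lB$
if $x_{k+1}=x_k+q$. Given $v=(a,b)$, we read the letters as isometries of the line,
\[
\lA(t)=t+a,\qquad \lB(t)=t+b,\qquad \lr(t)=-t,
\]
and a finite word $W=w_1\cdots w_n$ as $w_1\circ\dots\circ w_n$. Thus $W(0)$ is the sum
of one term $a$ for each $\lA$ and one term $b$ for each $\lB$, each multiplied by $-1$
for every $\lr$ to its left. Note that $|W_1W_2(0)|\le|W_1(0)|+|W_2(0)|$.

Let $D_K(p,q,s;v)$ be the maximum of $|W(0)|$ over all words $W$ made of at most $K$
consecutive letters of the code of some orbit, and let $D=\sup_KD_K$. These quantities
do not change when $(p,q,s)$ is rescaled. Moreover,
\begin{equation}\label{eq:trivial}
D_K(p,q,s;v)\le K|v|,\qquad D_K(p,q,s;a,b)=D_K(q,p,s;b,a),
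\end{equation}
where the equality is obtained by replacing each $x_k$ with $-x_k$.

\subsection{An adapted basis of the lattice}
Fix $R>0$. A basis $\gamma_+,\gamma_-$ of $\Lambda$ is \emph{adapted} if
$\im\gamma_\pm>0$ and the numbers $p=\re\gamma_+$, $q=-\re\gamma_-$ satisfy
\begin{equation}\label{eq:adapted}
0<p<2R,\qquad 0<q<2R,\qquad p+q>2R.
\end{equation}
The \emph{triple of the basis} is $(p,q,s)$ with $s=p+q-2R$. Since
$\re\Lambda=\Z p+\Z q$, it is regular exactly when
\begin{equation}\label{eq:generic}
\text{no non-zero vector of $\Lambda$ has real part $0$ or $2R$.}
\end{equation}

\begin{lemma}\label{lem:basis}
If $\Lambda$ satisfies \eqref{eq:generic} and has no non-zero horizontal vector, then it
has an adapted basis.
\end{lemma}

\begin{proof}
Irrational rotations have dense half-orbits, so both half-strips
$H_\pm=\{0<\pm\re z<2R,\ \im z>0\}$ meet $\Lambda$. Let $\gamma_\pm$ be the lowest lattice
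point of $H_\pm$. If $p+q<2R$, then the higher of these two points minus the other is a
lower point of its half-strip, which is impossible. Since $p+q\ne2R$, we get
\eqref{eq:adapted}.

The open rectangle $(-q,p)\times(0,\im\gamma_++\im\gamma_-)$ contains no lattice point.
Indeed, if it contained $\lambda\in\Lambda$ with $\re\lambda>0$, then $\lambda$ would be
higher than $\gamma_+$, and $\lambda-\gamma_+\in H_-$ would be lower than $\gamma_-$. The
case $\re\lambda<0$ is symmetric. This rectangle contains the whole parallelogram spanned
by $\gamma_+,\gamma_-$ except for its vertices. Hence $\gamma_+,\gamma_-$ is a basis.
\end{proof}

\section{Geometric part of the proof of Theorem~\ref{thm:flat}}\label{sec:geom}

Theorem~\ref{thm:flat} is a combination of two statements. The first concerns only
rotations, and its proof occupies Sections~\ref{sec:ren} and~\ref{sec:growth}. The second
is geometric and is proved in this section.

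\begin{theorem}\label{thm:vector}
For almost every $(\alpha,\sigma)\in(0,1)^2$ there is $v\ne0$ such that
$D(1,\alpha,\sigma;v)<\infty$.
\end{theorem}

\begin{theorem}\label{thm:band}
Suppose that the slits of $F(\Lambda,R)$ are disjoint and that $\gamma_+,\gamma_-$ is an
adapted basis with regular triple $(p,q,s)$. If $D(p,q,s;v)<\infty$ for some
$v=(a,b)\neq0$, then the vertical light rays in $F(\Lambda,R)$ lie in bands of a common
width parallel to $b\gamma_+-a\gamma_-$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Fix $R$. On the part of the region \eqref{eq:adapted} where $q<p$, the map
$(p,q)\mapsto(q/p,(p+q-2R)/p)$ is a diffeomorphism onto an open subset of $(0,1)^2$. The
part where $p<q$ is reduced to this one by \eqref{eq:trivial}. So, by
Theorem~\ref{thm:vector}, for all $(p,q)$ in \eqref{eq:adapted} outside a null set there
is $v\neq0$ with $D(p,q,p+q-2R;v)<\infty$.

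An adapted basis of a unimodular lattice forms the columns of a matrix in $SL(2,\R)$ with
top row $(p,-q)$. The matrices whose top row lies in a given null subset of $\R^2$ form a
Haar null set, and its image in $\mathscr L$ is null. As almost every lattice satisfies
the hypotheses of Lemma~\ref{lem:basis}, Theorem~\ref{thm:band} applies to almost every
lattice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Let $\xi:\C\to\R$ be the real linear functional with $\xi(\gamma_+)=a$ and
$\xi(\gamma_-)=b$. Its kernel is spanned by $b\gamma_+-a\gamma_-$. We have to bound
$|\xi(z)-\xi(z')|$ uniformly over all pairs of points $z,z'$ on a common ray.

Take a ray, and let $\ell=\{\re z=x\}$ be the line through one of its segments. The
half-turns $\rho_\lambda(z)=2\lambda-z$, $\lambda\in\Lambda$, preserve the array. After
hitting the slit centered at $\lambda$, a ray follows the image of its straight
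continuation under $\rho_\lambda$. Therefore the whole ray is obtained by folding $\ell$,
as follows. Each piece of $\ell$ between consecutive slits is moved by a symmetry $\phi$
of the array. On the initial piece $\phi$ is the identity, and when $\ell$ crosses the
slit centered at $\lambda$ it is replaced by
$\rho_{\phi(\lambda)}\circ\phi=\phi\circ\rho_\lambda$.

Assume first that $x\notin E$. Tile the plane by the parallelograms
$\lambda+[-\frac12,\frac12]\gamma_++[-\frac12,\frac12]\gamma_-$, $\lambda\in\Lambda$. The
line $\ell$ avoids their vertices, and it meets the tile centered at $\lambda$ exactly
when $x-\re\lambda\in I$. Let $(\lambda_k)_{k\in\Z}$ be the centers of the tiles that it
meets going upwards. The upward direction is a positive combination of $\gamma_+$ and
$\gamma_-$, so $\lambda_{k+1}-\lambda_k\in\{\gamma_+,\gamma_-\}$. Hence
$x_k=x-\re\lambda_k$ is an orbit, in whose code $\lA$ stands for $\gamma_+$ and $\lB$ for
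$\gamma_-$. The heights $\im\lambda_k$ increase. Since $(-R,R)\subset I$, the slits
crossed by $\ell$ are exactly those centered at the points $\lambda_k$ with $x_k$ marked.

Let $\phi_k$ be the symmetry applied to $\ell$ between the heights of $\lambda_k$ and
$\lambda_{k+1}$, and let $\vep_k=\pm1$ be its linear part. Then $\vep_k=-\vep_{k-1}$
exactly when $x_k$ is marked, and $z_k:=\phi_k(\lambda_k)=\phi_{k-1}(\lambda_k)$ for all
$k$. It follows that for $m<n$
\[
\xi(z_n)-\xi(z_m)=\sum_{m\le k<n}\vep_k\,\xi(\lambda_{k+1}-\lambda_k)=\pm W(0),
\]
where $W$ is the part of the code between $x_m$ and $x_n$. This is at most $D(p,q,s;v)$
in absolute value. Every point of the ray is within $p+q+\im\gamma_++\im\gamma_-$ of some
$z_k$, so we obtain a bound that does not depend on the ray.

Now let $x\in E$. By \eqref{eq:generic}, $\ell$ contains at most one endpoint of a slit.
Shift $\ell$ slightly, away from that slit if there is one, to a line with $x\notin E$.
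In any prescribed bounded range of heights, a small enough shift does not change the set
of slits crossed. Hence every bounded piece of the folding of $\ell$ is a limit of pieces
of rays already treated, and it obeys the same bound.
\end{proof}

\section{Euclidean algorithm, Gauss map and a matrix cocycle}\label{sec:ren}

\subsection{Two moves on codes}
Throughout this subsection $(p,q,s)$ is regular and $q<p$. Both moves produce a regular
triple with the same set $E$.

\begin{lemma}\label{lem:induce}
If $s>q$, then $D_K(p,q,s;a,b)\le D_K(p-q,q,s-q;a+b,b)+2|v|$.
\end{lemma}

\begin{proof}
Both triples have the same radius $R<p/2$, and the interval of the second is
$I'=(-p/2,p/2)$. Delete from an orbit its points outside $I'$; none of them is marked.
The two neighbors in the orbit of a deleted point $x>p/2$ are $x-q$ and $x-p$, and those
of a deleted point $x<-p/2$ are $x+p$ and $x+q$. In both cases they lie in $I'$.
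Moreover, no step $-p$ joins two points of $I'$. So the remaining points form an orbit
with steps $-(p-q)$ and $q$. Its code arises from the old one by merging disjoint pairs
$\lA\lB$ or $\lB\lA$ into the new letter $\lA$, which acts as the translation by $a+b$.
Thus, after removal of at most one letter at each end, a piece of the old code is the
same isometry as a piece of the new code with no more letters.
\end{proof}

\begin{lemma}\label{lem:fold}
If $s<q$, then $D_K(p,q,s;a,b)\le D_K(p,q,2q-s;a,b-2a)+4|v|$.
\end{lemma}

\begin{proof}
The two triples have the same orbits. Their radii $R$ and $R'=p-R$ satisfy
$(p-q)/2<R'<p/2<R$. Fix an orbit. Since $2p>p+q$, two steps $-p$ never follow each other,
so between consecutive steps $q$ there lie one or two points. Let $X$ and $X'$ be the
\emph{blocks} that these points contribute to the first and to the second code.

If there is one point $x$, then $x\pm q\in I$. So $|x|<(p-q)/2$, and $X=X'=\lr$. If there
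are two points, their absolute values are $t$ and $p-t$ with $t<p/2$. When $t<R'$ we have
$p-t>R$, so the same single point is marked in both codes, and $X=X'$ is $\lr\lA$ or
$\lA\lr$. When $t>R'$ both absolute values lie in $(R',R)$, so $X=\lr\lA\lr$ and $X'=\lA$.
Because $\lA\lr\lA=\lr$ as isometries, in every case
\[
\lA X\lA=X'.
\]
Also $\lB=\lA\lB'\lA$, where $\lB'$ is the translation by $b-2a$. Consequently, for
consecutive blocks $X_1,\dots,X_m$, with $m\ge0$,
\[
\lB X_1\lB\cdots X_m\lB=\lA\,\big(\lB'X_1'\lB'\cdots X_m'\lB'\big)\,\lA .
\]
The bracket is a piece of the second code with no more letters than the left side. Any
piece of the first code is either part of a block, or a word as on the left side with
part of a block added at each end. Part of a block moves $0$ by at most $|a|$, and the
lemma follows.
\end{proof}

\subsection{The algorithm}
Put
\[
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
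V=\begin{pmatrix}-1&1\\-2&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and note that $V^2=-\mathrm{Id}$. Applying Lemma~\ref{lem:induce} if $s>q$, and
Lemma~\ref{lem:fold} followed by Lemma~\ref{lem:induce} if $s<q$, we obtain
\begin{equation}\label{eq:slow}
D_K(p,q,s;v)\le D_K(p-q,q,|s-q|;v')+10|v|,\qquad
v'=\begin{cases}Uv&\text{if }s>q,\\ Vv&\text{if }s<q.\end{cases}
\end{equation}
Now let $q<p$ and $s<p$, and set $N=\lfloor p/q\rfloor$ and $j=\lfloor s/q\rfloor\le N$.
Apply \eqref{eq:slow} $N$ times and then exchange the first two entries by
\eqref{eq:trivial}. The first $j$ steps use $U$ and the others use $V$. We arrive at the
regular triple
\begin{equation}\label{eq:fast}
p'=q,\qquad q'=p-Nq,\qquad
s'=\begin{cases}s-jq&\text{if $N-j$ is even},\\(j+1)q-s&\text{if $N-j$ is odd},\end{cases}
\end{equation}
for which again $q'<p'$ and $s'<p'$, and at the vector $M_{N,j}v$, where
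\[
M_{N,j}=JV^{N-j}U^j\in GL(2,\Z).
\]
This matrix and all the partial products on the way have norm at most $3(j+1)\le6N$. Hence
\begin{equation}\label{eq:step}
D_K(p,q,s;v)\le D_K(p',q',s';M_{N,j}v)+60N^2|v|.
\end{equation}
For fixed $p$ and $q$, the branches of $s\mapsto s'$ are isometries
\begin{equation}\label{eq:branches}
(jq,(j+1)q)\to(0,p')\quad\text{for }0\le j<N,\qquad (Nq,p)\to(0,q')\quad\text{for }j=N.
\end{equation}

Let $\Omega\subset(0,1)^2$ be the set, of full measure, of those $(\alpha,\sigma)$ for
which $(1,\alpha,\sigma)$ is regular. Iterating \eqref{eq:fast} from
$(p_0,q_0,s_0)=(1,\alpha,\sigma)$ gives triples $(p_n,q_n,s_n)$, digits $N_n,j_n$ and
matrices
\[
M^{(n)}=M_{N_{n-1},j_{n-1}}\cdots M_{N_0,j_0},\qquad M^{(0)}=\mathrm{Id}.
\]
The numbers $p_n,q_n,N_n$ depend on $\alpha$ only, and $N_0,N_1,\dots$ are the digits of
its continued fraction.

\begin{proposition}\label{prop:sum}
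For $(\alpha,\sigma)\in\Omega$ and $v\in\R^2$ we have
$D(1,\alpha,\sigma;v)\le60\sum_{n\ge0}N_n^2|M^{(n)}v|$.
\end{proposition}

\begin{proof}
We may assume that the series converges, so that $M^{(n)}v\to0$. By \eqref{eq:step} and
\eqref{eq:trivial},
\[
D_K(1,\alpha,\sigma;v)\le60\sum_{i<n}N_i^2|M^{(i)}v|+K|M^{(n)}v|.
\]
Let first $n\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{An invariant measure}
The matrices $M^{(n)}$ form a cocycle over the map $G:\Omega\to\Omega$ given by
$G(\alpha,\sigma)=(q_1/p_1,s_1/p_1)$. Its first coordinate is the Gauss map
$\alpha\mapsto\{1/\alpha\}$.

\begin{lemma}\label{lem:density}
Let $\delta=1$ if $\sigma<\alpha$ and $\delta=0$ otherwise. Then $G$ preserves the finite
measure with density $h(\alpha,\sigma)=(2+\alpha+\delta)/(1+\alpha)^2$.
\end{lemma}

\begin{proof}
Fix $(\alpha,\sigma)$ and $N\ge1$, and write $t=N+\alpha$. By \eqref{eq:branches}, the
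point $(\alpha,\sigma)$ has $N+\delta$ preimages with first coordinate $1/t$. Exactly one
of them, the one with $j=0$, lies below the diagonal. At each of them the Jacobian of $G$
has absolute value $t^3$. So the image of the measure has density
\[
\sum_{N\ge1}\frac{(N+\delta)(2+1/t)+1}{t^3(1+1/t)^2}
=\sum_{N\ge1}\Big(\frac{N+\delta+t}{t^2}-\frac{(N+1)+\delta+(t+1)}{(t+1)^2}\Big),
\]
and this series telescopes to $h(\alpha,\sigma)$.
\end{proof}

We use Oseledets' theorem in the following form, which requires neither invertibility nor
ergodicity, see \cite{Os} or \cite[Chapters 3 and 4]{Via}.

\begin{theorem}\label{thm:os}
Let $G$ preserve a finite measure on $\Omega$, and let $M$ be a measurable function on
$\Omega$ whose values are real $2\times2$ matrices of determinant $\pm1$, with
$\log\|M\|$ integrable. Put $M^{(n)}(\omega)=M(G^{n-1}\omega)\cdots M(\omega)$. Then for
almost every $\omega$ the limit $\chi(\omega)=\lim\frac1n\log\|M^{(n)}(\omega)\|$ exists,
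and if it is positive, there is $v\neq0$ with
$\lim\frac1n\log|M^{(n)}(\omega)v|=-\chi(\omega)$.
\end{theorem}

The density $h$ is bounded above and bounded away from zero, $\|M_{N,j}\|\le6N$, and
$\log\lfloor1/\alpha\rfloor$ is integrable. So Theorem~\ref{thm:os} applies to our
cocycle, and its conclusion holds Lebesgue almost everywhere.

\section{Growth of the cocycle and the proof of Theorem~\ref{thm:vector}}\label{sec:growth}

The group $GL(2,\Z)$ acts isometrically on $\ell^2(\Z^2\setminus\{0\})$ by
$(Mf)(w)=f(M^{-1}w)$. Below, sums of terms $Mf$ are sums of functions, and $\|f\|$ is the
$\ell^2$ norm.

\begin{lemma}\label{lem:gap}
There is $0<c<1$ such that $\|M_{3,0}f+M_{3,1}f+M_{3,2}f\|\le(3-c)\|f\|$ for all $f$.
\end{lemma}

\begin{proof}
We have $M_{3,1}=M_{3,0}S$ and $M_{3,2}=M_{3,0}T$, where
\[
S=V^{-1}U=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad
T=V^{-2}U^2=-\begin{pmatrix}1&2\\0&1\end{pmatrix}.
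\]
Let $\|f\|=1$. One of the cones $\{(m,n):|m|\le|n|\}$ and $\{(m,n):|n|\le|m|\}$ carries at
least half of the mass of $|f|^2$. Suppose that it is the first, and call it $\mathcal C$;
for the second, use $S$ in place of $T$. Since $T$ adds $2$ to the ratio $m/n$, the sets
$\mathcal C$, $T^2\mathcal C$, $T^4\mathcal C$ are disjoint. So for some $k\in\{2,4\}$ the
set $T^k\mathcal C$ carries mass at most $1/4$ of $|f|^2$, whereas it carries mass at
least $1/2$ of $|T^kf|^2$. Hence
\[
4\|Tf-f\|\ge\|T^kf-f\|\ge\tfrac1{\sqrt2}-\tfrac12>\tfrac15 .
\]
Therefore
\[
\|f+Sf+Tf\|^2=9-\|Sf-f\|^2-\|Tf-f\|^2-\|Sf-Tf\|^2\le9-\tfrac1{400}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\alpha\in(0,1)$ be irrational, let $k_n=\#\{i<n:N_i=3\}$ and let $e=(1,0)$. Then for
all $n\ge0$ and $w\in\Z^2\setminus\{0\}$,
\[
\Leb\{\sigma\in(0,1):M^{(n)}e=w\}\le(1-c/5)^{k_n}.
\]
\end{lemma}

\begin{proof}
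By \eqref{eq:branches} and induction, $(0,1)$ is divided into finitely many intervals of
level $n$ on which $j_0,\dots,j_{n-1}$ are constant. The map $\sigma\mapsto s_n$ sends each
of them isometrically onto either $(0,p_n)$ or $(0,q_n)$; call the interval \emph{long} or
\emph{short} accordingly. Write $N=N_n$. At the next level a long interval splits into
$N$ long ones, with $j_n=0,\dots,N-1$, and one short one, with $j_n=N$. A short interval
has $j_n=0$ and becomes long.

Let $f_n(w)$ and $g_n(w)$ be the numbers of long and of short intervals of level $n$ on
which $M^{(n)}e=w$. Then $\|f_0\|=1$, $g_0=0$ and
\[
f_{n+1}=\sum_{j<N}M_{N,j}f_n+M_{N,0}\,g_n,\qquad g_{n+1}=M_{N,N}f_n .
\]
The measure to be estimated is $p_nf_n(w)+q_ng_n(w)$, which is at most
\[
\Phi_n:=p_n\|f_n\|+q_n\|g_n\|.
\]
Since $p_{n+1}=q_n$ and $p_n=Nq_n+q_{n+1}$, the triangle inequality gives
\[
\Phi_{n+1}\le q_n\big(N\|f_n\|+\|g_n\|\big)+q_{n+1}\|f_n\|=\Phi_n .
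\]
If $N=3$, then Lemma~\ref{lem:gap} improves this to $\Phi_{n+1}\le\Phi_n-cq_n\|f_n\|$. All
our functions are non-negative, so $\|g_{i+1}\|=\|f_i\|\le\|f_{i+1}\|$ for every $i$, and
thus $\|g_n\|\le\|f_n\|$. For $N=3$ we also have $p_n<4q_n$. It follows that
$\Phi_n\le5q_n\|f_n\|$ and $\Phi_{n+1}\le(1-c/5)\Phi_n$. As $\Phi_0=1$, the proof is
complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
The Gauss map is ergodic with respect to the measure $d\alpha/(1+\alpha)$, see
\cite[Chapter 3]{EW}. By Birkhoff's theorem there is $\beta>0$ such that, for almost
every $\alpha$,
\[
k_n/n\to\beta\qquad\text{and}\qquad\tfrac1n\log N_n\to0 .
\]
Fix such an $\alpha$, and choose $\vep>0$ with $2\vep+\beta\log(1-c/5)<0$. There are at
most $9\exp(2\vep n)$ integer vectors $w$ with $|w|\le\exp(\vep n)$. By
Lemma~\ref{lem:spread},
\[
\Leb\{\sigma:\|M^{(n)}\|\le\exp(\vep n)\}\le9\exp(2\vep n)(1-c/5)^{k_n},
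\]
and the right side is summable. The Borel--Cantelli lemma and Fubini's theorem show that
$\chi\ge\vep$ almost everywhere on $\Omega$. So for almost every $(\alpha,\sigma)$,
Theorem~\ref{thm:os} gives $v\ne0$ for which $|M^{(n)}v|$ decays exponentially. Since
$N_n$ grows subexponentially, the series in Proposition~\ref{prop:sum} converges, and
$D(1,\alpha,\sigma;v)<\infty$.
\end{proof}

\section{A periodic example}\label{sec:ex}

When the algorithm is eventually periodic, Proposition~\ref{prop:sum} and
Theorem~\ref{thm:band} can be applied by hand. As a check, we recover the slope found in
\cite{FS}. Nothing above depends on this section.

\begin{example}
Let $R=1/3$ and $\Lambda=\Z+(\kappa+i)\Z$ with $\kappa=(3+\sqrt{21})/6$. The basis
$\gamma_+=\kappa-1+i$, $\gamma_-=2\kappa-3+2i$ is adapted. Put $u=(5-\sqrt{21})/2$, so that
$u^2=5u-1$. The triple of the basis is $\frac13(1-u,1+2u,u)$, and it is regular. After
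exchanging the first two entries and rescaling, \eqref{eq:fast} runs as follows:
\[
(1+2u,1-u,u)\to(1-u,3u,1-2u)\to(3u,1-4u,u^2)\to u\,(1-u,3u,1-2u).
\]
Here $N$ takes the values $1,1,3$, and $j=0$ at each step. Hence every matrix along the
algorithm is $\pm JV$. With $\varphi=(1+\sqrt5)/2$, the vector $(1,\varphi^2)$ is an
eigenvector of $JV$ with eigenvalue $1/\varphi$. Undoing the exchange, we see that
Theorem~\ref{thm:band} applies with $(a,b)=(\varphi^2,1)$. The bands are parallel to
$\varphi^2\gamma_--\gamma_+=\varphi^3(\kappa-\varphi+i)$, so their slope is
$1/(\kappa-\varphi)=-(\sqrt{21}+3\sqrt5)/4$.
\end{example}

\end{document}
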